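\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Fitt}{\mathrm{Fitt}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Locally free solutions of the index formulae for Stark units}
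\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roblot solved his index formulae for Stark units in cyclic extensions of degree $2$ and $4$, and in degree $6$ under extra hypotheses. We show that the formulae are always satisfied by a locally free module of units. This gives unconditional solutions in all cyclic extensions of degree at most $26$. It also gives the rank one Stark conjecture up to absolute values, abelian condition included, for all cyclic sextic extensions and for infinitely many Galois groups of exponent $4$ or $6$. Finally, we answer Roblot's question on squares: for a fixed relative degree, a Stark unit is a square once the totally real base field has large degree $d$. If the conjecture also holds for two auxiliary extensions, then $d\geq 4$ suffices for every relative degree, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}

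Throughout, $K/k$ is a finite abelian extension of number fields with group $G$, and $v$ is an infinite place of $k$ that is totally split in $K$. We choose a place $w$ of $K$ above $v$, and a finite set $S$ of at least three places of $k$ containing the infinite and the ramified ones. Write $W$ for the number of roots of unity in $K$, and $L_S(s,\chi)$ for the $L$-function of a character $\chi$ of $G$ without its Euler factors in $S$. For $x\in K^\times$, put
\[
R_\chi(x):=\frac1W\sum_{g\in G}\chi(g)\log|x^g|_w .
\]
Stark's conjecture \cite{stark}, in the form of \cite[\S IV.2]{tate} and with the sign used in \cite{roblot}, is the following.

\begin{conjecture*}[\sc Abelian rank one Stark conjecture]
There is a unit $\varepsilon=\varepsilon_{K,S}$ of $K$ such that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $L_S'(0,\chi)=R_\chi(\varepsilon)$ for every character $\chi$ of $G$;
\item $K(\varepsilon^{1/W})$ is abelian over $k$;
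\item $|\varepsilon|_{w'}=1$ for every place $w'$ of $K$ not above $v$.
\end{enumerate}
\end{conjecture*}

We say that the conjecture holds \emph{up to absolute values} if some unit $\eta$ satisfies (2), (3) and $|L_S'(0,\chi)|=|R_\chi(\eta)|$ for all $\chi$.

Stark proved the conjecture over $\Q$ and over imaginary quadratic fields. It is known for quadratic extensions \cite[Th.~IV.5.4]{tate} and for many multiquadratic ones \cite{sands,dst}. Over real quadratic fields, Radchenko and Wheeler \cite{rw} recently proved that the predicted numbers are algebraic, and they have since given a proof of (1) and (3), as reported in \cite[\S1]{zhang}. Zhang \cite{zhang} treats cyclotomic extensions of complex cubic fields.

The closest earlier work, and our starting point, is that of Roblot \cite{roblot} over totally real fields of any degree. He derives from the conjecture two index formulae, recalled below as (P1) and (P2), and solves them unconditionally when $G$ is cyclic of order $2$ or $4$. He also solves them when $G$ is cyclic of order $6$, provided that $S$ is minimal, that $3$ does not divide the class number of $K$, and that no prime above $3$ is wildly ramified. In these cases he obtains the conjecture up to absolute values. He asks whether, for fixed $[K:k]$, the Stark unit is a square whenever it exists and $[k:\Q]$ is large.

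After recalling the formulae in Section~2, we prove in Section~3 that, for every $G$, they are satisfied by a locally free module $\cE$ of units (Theorem~\ref{th:lattice}). Section~4 measures how divisible the elements of $\cE$ are. In Section~5 we solve the formulae for all cyclic extensions of degree at most $26$, or of degree $32$, $34$ or $38$ (Theorem~\ref{th:cyclic}). In particular, the three extra hypotheses in the sextic case are removed (Corollary~\ref{cor:sextic}). In Section~6 we prove the conjecture up to absolute values, over any base field, when
\[
G \text{ has exponent } 4 \text{ and } |G|\leq 2^{n+1+f/2},\qquad\text{or}\qquad G \text{ has exponent } 6 \text{ and } |G| \text{ divides } 3\cdot 2^{n}.
\]
Here $n$ and $f$ are the numbers of infinite and of finite places in $S$ (Theorem~\ref{th:weak}). The last section gives a positive answer to Roblot's question (Theorem~\ref{th:square}). Assuming the conjecture for two auxiliary extensions as well, we show that the Stark unit is a $2^{d-3}$-th power, where $d=[k:\Q]$ (Theorem~\ref{th:power}). Roblot had obtained results of this kind in his three cases.

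We do not remove the absolute values, and we do not prove that $\cE$ is always free. For $n\geq3$, the smallest group of exponent $4$ or $6$ that we cannot treat is $\Z/3\Z\times\Z/6\Z$.

Several ingredients come from elsewhere. The module $\cE$ is the one that the Stark unit should generate according to the equivariant Tamagawa number conjecture. Its description by minors is taken from Burns \cite{burns} and Burns, Kurihara and Sano \cite{bks}; see also \cite{bs}. The computation of its regulator is Tate's argument for rational characters \cite[\S II.6]{tate}. Divisibility by powers of $2$ was used to glue units from subfields in \cite{sands,dst}.

\section{The index formulae}

Since the conjecture is known when $k$ has a single infinite place, we assume that $n\geq2$. Let $U_K$ and $U_S$ be the groups of units and of $S$-units of $K$. A bar denotes a class modulo roots of unity, and such classes are written additively. For a $\Z$-module $M$, we put $M_p:=M\otimes\Z_p$ and $\Q M:=M\otimes \Q$. By a \emph{class} $\xi$ of characters we mean a Galois conjugacy class, and $e_\xi\in\Q[G]$ is its idempotent.

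Let $G_u$ be the decomposition group of a place $u$. Let $\Xi$ be the set of characters that are non trivial on $G_u$ for every $u\in S\setminus\{v\}$. These are exactly the characters with $L_S'(0,\chi)\neq0$, by \cite[Prop.~I.3.4]{tate}. If $\Xi$ is empty, then $\varepsilon=1$ satisfies the conjecture, so we ignore this case in the proofs. The $n-1$ infinite places $u\neq v$ then have $|G_u|=2$, and the characters in $\Xi$ have even order. Put
\[
e_S:=\sum_{\xi\subset\Xi}e_\xi,\qquad \Lambda:=e_S\Z[G],\qquad \cM:=\bigoplus_{\xi\subset\Xi}e_\xi\Z[G],\qquad V:=e_S\Q U_S .
\]
Thus $\cM$ is the maximal order of $\Q\Lambda$, and $e_\xi\Z[G]\simeq\Z[\chi]$ for $\chi\in\xi$.

Let $X_S$ be the group of divisors of degree zero supported on the places of $K$ above $S$. The map $\lambda(x):=\sum_{w'}\log|x|_{w'}\,w'$ is an isomorphism from $\R U_S$ to $\R X_S$, and $e_Sw$ is a basis of $e_S\Q X_S$. Hence $V$ is free of rank one over $\Q\Lambda$, and its elements satisfy (3). For any $x$ satisfying (3), we have
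\begin{equation}\label{eq:lambda}
e_\chi\lambda(x)=W R_{\bar\chi}(x)\,e_\chi w .
\end{equation}
So (1) and (3) determine $\bar\varepsilon$ and force it to lie in $V$.

Let $\cU$ be the $\Lambda$-module of those elements of $V$ that are classes of units satisfying (2). For a prime $\ft\notin S$ not dividing $W$, put $\delta_\ft:=\Fr_\ft-N\ft$, where $\Fr_\ft$ is the Frobenius. We use the following criterion \cite[Prop.~IV.1.2]{tate}.

\begin{lemma}[\sc Tate]\label{lem:tate}
An element $x\in V$ lies in $\cU$ if and only if, for almost all $\ft$, the element $W^{-1}\delta_\ft x$ is the class of an element of $K^\times$ congruent to $1$ modulo $\ft\cO_K$.
\end{lemma}

The index formulae concern the following situation. We say explicitly when it is assumed.
\begin{enumerate}[label=(A\arabic*)]
\item The field $k$ is totally real, and $v$ is the only infinite place that stays real in $K$.
\item The field $K$ is quadratic over its maximal totally real subfield $K^+$.
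\item No finite prime above $S$ splits in $K/K^+$.
\end{enumerate}
Under (A1) and (A2) we have $W=2$ and $n=d:=[k:\Q]$. We then write $[K:k]=2m$ and $\Gal(K/K^+)=\langle\tau\rangle$. If (A3) holds too, then $\Xi$ is the set of odd characters, those with $\chi(\tau)=-1$.

Assume (A1)--(A3). Let $U_K^-\subset\bar U_K$ and $\Cl_K^-\subset\Cl_K$ be the kernels of the norm $\mathcal N$ to $K^+$. Put
\[
I:=2^{t_S}\,(\bar U_{K^+}:\mathcal N\bar U_K)\,|\Cl_K^-|,
\]
where $t_S$ counts the finite primes of $K^+$ above $S$ that are inert in $K$. The formulae of \cite[\S4]{roblot}, for $\bar\eta\in U_K^-$, are
\begin{enumerate}[label=(P\arabic*)]
\item $(U_K^-:\Z[G]\bar\eta)=I$;
\item $|(U_K^-/\Z[G]\bar\eta)^\psi|=|(\Cl_K^-)^\psi|$ for every $p\nmid|G|$ and every irreducible $\Z_p$-character $\psi$ of $G$.
\end{enumerate}
Here $M^\psi:=M\otimes_{\Z[G]}\Z_p[\psi]$. The regulator computation in the proofs of \cite[Prop.~4.1 and Cor.~4.3]{roblot} shows unconditionally that
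\begin{equation}\label{eq:roblot}
\prod_{\chi\text{ odd}}|R_\chi(x)|=\frac{(U_K^-:\Z[G]x)}{I}\prod_{\chi\text{ odd}}|L_S'(0,\chi)|
\end{equation}
for every $x\in U_K^-$ for which the index is finite.

\section{A locally free solution}

\noindent\textbf{No case of the conjecture is assumed before Section~7.}

\smallskip

Let $X'$ be the kernel of the projection $X_S\to\Z[G]w$. This projection is onto, and we have an exact sequence
\begin{equation}\label{eq:X}
0\to X'\to\bigoplus_{u\in S\setminus\{v\}}\Z[G/G_u]\to\Z\to0 .
\end{equation}
Let $\cF:=\Fitt_{\Z[G]}(X')$. The characters that do not occur in $\Q X'$ are those of $\Xi$, so $\cF$ is a lattice in $e_S\Q[G]$. Put
\[
\cF^{-1}:=\{a\in e_S\Q[G] : a\cF\subset\Z[G]\}.
\]
This is a lattice containing $\Lambda$, and its formation commutes with completion.

\begin{theorem}\label{th:lattice}
There is a $\Lambda$-submodule $\cE$ of $V$, locally free of rank one, with the following properties.
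\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\cF^{-1}\cE\subset\cU$. In particular, $\cE\subset\cU$.
\item Let $\xi\subset\Xi$ be a class and let $x\in V$ with $e_\xi x\neq0$. Define the fractional ideal $\mathfrak a$ of $e_\xi\Z[G]$ by $e_\xi\Z[G]x=\mathfrak a\,e_\xi\cE$. Then
\[
\prod_{\chi\in\xi}|R_\chi(x)|=N\mathfrak a\prod_{\chi\in\xi}|L_S'(0,\chi)| .
\]
\item Under \textup{(A1)--(A3)}, the formulae \textup{(P1)} and \textup{(P2)} hold with $\cE$ in place of $\Z[G]\bar\eta$.
\end{enumerate}
\end{theorem}

The proof uses the complexes $R\Gamma_T((\cO_{K,S})_{\mathcal W},\mathbb G_m)$ of \cite[\S\S2--3]{bks}, which refine Tate sequences; see also \cite{bf}. We recall what we need. Let $T$ be empty or equal to $\{\ft\}$. Let $U_{S,T}$ be the group of $S$-units congruent to $1$ modulo the primes above $T$, and $\Cl_{S,T}$ the corresponding ray class group of the ring of $S$-integers. There is a perfect complex $C_T$ of $\Z[G]$-modules, acyclic outside degrees $0$ and $1$, such that:
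\begin{enumerate}[label=(C\arabic*)]
\item $H^0(C_T)=U_{S,T}$, and there is an exact sequence $0\to\Cl_{S,T}\to H^1(C_T)\to X_S\to0$.
\item There is an exact triangle $C_{\{\ft\}}\to C_\emptyset\to(\cO_K/\ft\cO_K)^\times[0]$. Its first arrow induces the inclusion on units and the identity on $X_S$.
\item For a subgroup $H$ of $G$, the complex $C_\emptyset\otimes^{\mathbb L}_{\Z[G]}\Z[G/H]$ is the complex $C_\emptyset$ of $K^H/k$. On rational cohomology, this identification is given by the norm of units and the restriction of places.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:lattice}]
Let $D:=\Det_{\Z[G]}C_\emptyset$, an invertible $\Z[G]$-module. Our convention is $\Det[P^0\to P^1]=\det P^0\otimes(\det P^1)^{-1}$. Passing to cohomology and using the basis $e_Sw$, we get a map
\[
\pi:\Q D\to e_S\Q D\simeq V\otimes(e_S\Q X_S)^{-1}\simeq V .
\]
We define
\[
\cE:=W\pi(D).
\]
It is isomorphic to $D\otimes_{\Z[G]}\Lambda$, hence locally free of rank one.

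(i) Let $T=\{\ft\}$ with $\ft\notin S$ and $\ft\nmid W$. Since $(\cO_K/\ft\cO_K)^\times\simeq\Z[G]/(\delta_\ft)$, property (C2) gives $\Det C_T=\delta_\ft D$. The group $U_{S,T}$ is torsion-free, and a $\Z[G]$-lattice of finite projective dimension is projective. So $C_T$ is represented by a complex $P\to P^1$ of finitely generated projective modules of the same rank.

The map $P^1\to X_S\to\Z[G]w$ is onto. After adding a projective module to both terms, we may assume that $P^1=\Z[G]w\oplus\Z[G]^s$ and that the differential is $(0,\varphi_1,\dots,\varphi_s)$. The cokernel of $\varphi:=(\varphi_1,\dots,\varphi_s)$ maps onto $X'$. Hence all the $s\times s$ minors of $\varphi$ lie in $\cF$.

Up to sign, $\pi$ is given on $\Det C_T=\bigwedge^{s+1}P$ by
\[
p_0\wedge\dots\wedge p_s\longmapsto\sum_{i=0}^s(-1)^i\det\big(\varphi_j(p_l)\big)_{j,\,l\neq i}\;p_i .
\]
Indeed, both maps vanish on the $\chi$-component when $\chi\notin\Xi$. When $\chi\in\Xi$, they agree on a basis with $\varphi(p_0)=0$ and with $p_1,\dots,p_s$ dual to $\varphi_1,\dots,\varphi_s$.

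It follows that $W^{-1}\delta_\ft\cE=\pi(\Det C_T)\subset\cF P$. For $a\in\cF^{-1}$ we obtain
\[
W^{-1}\delta_\ft\,a\,\cE\subset P\cap\Q\ker\varphi=U_{S,T}.
\]
Lemma~\ref{lem:tate} now gives $a\cE\subset\cU$.

(ii) The map $\lambda$ induces an isomorphism $\vartheta:\R D\to\R[G]$. Choose $z\in D$ generating $\Q D$. For every class $\xi$ of characters of $G$, put
\[
q(\xi):=(e_\xi D:e_\xi\Z[G]z)^{-1}\prod_{\chi\in\xi}\left|\frac{\chi(\vartheta z)}{L_S^*(0,\chi)}\right|,
\]
where the star denotes the leading coefficient.

Let $H$ be a subgroup of $G$, and let $D_H:=D\otimes_{\Z[G]}\Z[G/H]$. As $D_H$ is locally free, the index $(D_H:\Z[G/H]z)$ is the product of the indices above over the classes trivial on $H$. Restriction of scalars from $\Z[G/H]$ to $\Z$ replaces a determinant by the product of its images under the characters of $G/H$. By (C3), the number
\[
(D_H:\Z[G/H]z)^{-1}\prod_{\chi(H)=1}|\chi(\vartheta z)|
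\]
is therefore the covolume in $\R$ of the $\Z$-determinant of the complex of $K^H$, trivialized by the map $\lambda$ of $K^H$. By (C1), this covolume is the $S$-class number of $K^H$ times its $S$-regulator, divided by its number of roots of unity. This equals $|\zeta^*_{K^H,S}(0)|$ by the class number formula.

Hence the product of the $q(\xi)$ over the classes trivial on $H$ is $1$. For $H=\ker\chi$, these classes are the class of $\chi$ and classes of characters of smaller order. By induction on the order, $q(\xi)=1$ for all $\xi$.

For $\chi\in\Xi$, formula \eqref{eq:lambda} gives $\chi(\vartheta z)=\pm R_{\bar\chi}(W\pi(z))$. So (ii) holds for $x=W\pi(z)$. Replacing $x$ by $ax$ multiplies both sides by $\prod_{\chi\in\xi}|\chi(a)|$, and the general case follows.

(iii) We have $\cE\subset\cU\subset U_K^-$. Let $x\in\cE$ generate $V$. As $\cE$ is locally free, the product over $\xi\subset\Xi$ of the norms in (ii) is $(\cE:\Lambda x)$. Comparing with \eqref{eq:roblot}, we find $(U_K^-:\cE)=I$.

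Let $p\nmid|G|$. For even $\psi$, both sides of (P2) are $1$. Let $\psi$ be odd. Then $\Z[G/G_u]^\psi=0$ for all $u\in S\setminus\{v\}$. So the cohomology groups of $C_\emptyset^\psi$ are $(U_K^-)^\psi$ and $(\Cl_K^-)^\psi\oplus\Z_p[\psi]w$. The first is free of rank one over the discrete valuation ring $\Z_p[\psi]$. Since $W=2$ is prime to $p$, we get $\cE^\psi=\Fitt((\Cl_K^-)^\psi)\,(U_K^-)^\psi$, which is (P2).
\end{proof}

We call \emph{strong solution} an element $\bar\eta\in\cU$ such that $\cM\bar\eta=\cM\cE$. A generator of $\cE$ is a strong solution, but a strong solution need not lie in $\cE$.

\begin{corollary}\label{cor:strong}
A strong solution satisfies \textup{(2)}, \textup{(3)} and, for every class $\xi$,
\begin{equation}\label{eq:norm}
\prod_{\chi\in\xi}|R_\chi(\eta)|=\prod_{\chi\in\xi}|L_S'(0,\chi)| .
\end{equation}
In particular, $|R_\chi(\eta)|=|L_S'(0,\chi)|$ whenever the order of $\chi$ divides $4$ or $6$. Under \textup{(A1)--(A3)}, it also satisfies \textup{(P1)} and \textup{(P2)}.
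\end{corollary}

\begin{proof}
For $\xi\subset\Xi$, apply part (ii) of the theorem. For the other classes, both sides vanish. If the order of $\chi$ divides $4$ or $6$, its class is $\{\chi,\bar\chi\}$, and the values at $\chi$ and $\bar\chi$ are complex conjugates. Formula (P1) follows from \eqref{eq:norm} and \eqref{eq:roblot}. Formula (P2) follows from (iii), since $\Lambda_p=\cM_p$ for $p\nmid|G|$.
\end{proof}

\section{Algebraic tools}

We first estimate $\cF^{-1}$ at the prime $2$. Fix an embedding of $\bar\Q$ in $\bar\Q_2$, and let $\ord$ be the valuation with $\ord2=1$. For $\chi\in\Xi$, let $\mathfrak D_\chi$ be the different of $\Q(\chi)$, and put
\[
\nu(\chi):=\ord\big(\chi(\cF)\,\mathfrak D_\chi\big).
\]

\begin{lemma}\label{lem:crit}
Let $a\in e_S\Q_2[G]$. If $\ord\chi(a)+\nu(\chi)\geq\ord|G|$ for all $\chi\in\Xi$, then $a\cE_2\subset\cU_2$.
\end{lemma}

\begin{proof}
Let $y\in\cF$. The coefficient of $g$ in $ay$ is $|G|^{-1}\sum_{\chi\in\Xi}\chi(ayg^{-1})$. This is a sum of traces to $\Q_2$ of elements of inverse differents, so it lies in $\Z_2$. Thus $a\in(\cF^{-1})_2$, and Theorem~\ref{th:lattice}(i) applies.
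\end{proof}

\begin{lemma}\label{lem:nu}
Let $\chi\in\Xi$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the order of $\chi$ is not a power of $2$, then $\nu(\chi)\geq n-1$.
\item If $\chi$ has order $2^s$, then $\nu(\chi)\geq n+s-2+(f-1)2^{1-s}$.
\item If $\chi$ has order $2$ and $4$ divides $|G|$, then $\nu(\chi)\geq n-1$.
\item If $\alpha\in\cM_2^\times$, then $\ord\chi(\alpha-1)+\nu(\chi)\geq n-1$. When $G$ is a $2$-group of order at least $4$, this sum is at least $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ act on $\cO:=\Z[\chi]$ through $\chi$. For a subgroup $H$, let $J_H$ be the ideal of $\cO$ generated by the $\chi(h)-1$ with $h\in H$. Tensoring \eqref{eq:X} with $\cO$ gives the exact sequence of finite modules
\[
\bigoplus_{u\neq v}H_1(G_u,\cO)\to H_1(G,\cO)\to X'\otimes_{\Z[G]}\cO\to\bigoplus_{u\neq v}\cO/J_{G_u}\to\cO/J_G\to0 .
\]
The Fitting ideal of the middle term is $\chi(\cF)$. Over the Dedekind ring $\cO$, Fitting ideals are multiplicative in exact sequences. Therefore
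\[
\chi(\cF)\subset J_G^{-1}\prod_{u\neq v}J_{G_u}.
\]
Each of the $n-1$ infinite places $u\neq v$ has $J_{G_u}=(2)$. In case (a), the ideal $J_G$ is prime to $2$, and the bound follows. In case (b), we have $\ord J_G=2^{1-s}$, $J_{G_u}\subset J_G$ and $\ord\mathfrak D_\chi=s-1$, which gives the bound.

Part (c) follows from (b) if $f\geq1$. Suppose that $f=0$. Then every $G_u$ has order $2$ and acts on $\cO=\Z$ by $-1$, so $H_1(G_u,\cO)=0$. Also $G=G_u\times\ker\chi$, and the K\"unneth formula gives $H_1(G,\cO)\simeq\ker\chi\otimes\Z/2\Z\neq0$. This contributes the missing factor $2$.

For (d), note that the residue field of $\Q_2(\chi)$ is $\mathbb F_2$ when $\chi$ has order $2^s$. So $\ord\chi(\alpha-1)\geq2^{1-s}$ in that case. Now apply (a), (b) and (c).
\end{proof}

\begin{lemma}\label{lem:div}
Assume \textup{(A1)} and \textup{(A2)}. Then $\cE\subset2^{j}\cU$, where $j:=d-3$ if $f=0$ and $j:=d-2$ if $f\geq1$.
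\end{lemma}

\begin{proof}
By \eqref{eq:X}, the module $X'$ maps onto the sum of all but any one of the $\Z[G/G_u]$. So it maps onto $\Z[G/\langle\tau\rangle]^{j+1}$. Hence $\cF\subset(1-\tau)^{j+1}\Z[G]\subset2^j\Z[G]$, and $2^{-j}e_S\in\cF^{-1}$.
\end{proof}

We also need some Picard groups. The computation is classical.

\begin{lemma}\label{lem:pic}
Let $\zeta$ be a root of unity of order $2^s$ with $s\geq1$, and let $H$ be cyclic of odd order $h$. If $2^sh\leq26$ or $2^sh\in\{32,34,38\}$, then $\Pic\Z[\zeta][H]=0$.
\end{lemma}

\begin{proof}
All the cyclotomic fields involved have class number one \cite[Th.~11.1]{wash}. This settles the case $h=1$.

If $h=p$ is prime, the ring is the fibre product of $\Z[\zeta]$ and $\Z[\zeta,\zeta_p]$ over $\Z[\zeta]/p$. By the Mayer--Vietoris sequence for units and Picard groups \cite[Th.~IX.5.3]{bass}, it suffices that $\Z[\zeta,\zeta_p]^\times$ map onto $(\Z[\zeta]/p)^\times$. For $s=1$, use the units $(1-\zeta_p^a)/(1-\zeta_p)$. In the three remaining cases, the units $\zeta$ and $1-\zeta\zeta_p$ map to $\zeta$ and $1-\zeta$, and these generate:
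\begin{itemize}
\item For $(s,p)=(2,3)$, the element $1-i$ has order $8$ in $\mathbb F_9^\times$.
\item For $(s,p)=(2,5)$, the two images in $\mathbb F_5^\times\times\mathbb F_5^\times$ are $(2,3)$ and $(4,3)$.
\item For $(s,p)=(3,3)$, let $\gamma$ be a generator of $\mathbb F_9^\times$ with $\gamma^2=\gamma+1$. The two images in $\mathbb F_9^\times\times\mathbb F_9^\times$ are $(\gamma,\gamma^{-1})$ and $(\gamma^3,\gamma^{-2})$.
\end{itemize}

Finally, let $h=9$, so that $s=1$. The ring is the fibre product of $\Z[\Z/3\Z]$ and $\Z[\zeta_9]$ over $\mathbb F_3[t]/(t^3)$. The units $-1$, $\zeta_9$ and $-1-\zeta_9$ map to $-1$, $1+t$ and $1-t$, which generate the unit group.
\end{proof}

\section{Cyclic extensions}

From now on we write $G=G_2\times H$, where $G_2$ is a $2$-group and $H$ has odd order.

\begin{theorem}\label{th:cyclic}
Assume that $H$ is cyclic, and that the exponent of $G$ is at most $26$ or is one of $32$, $34$, $38$.
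\begin{enumerate}[label=\textup{(\alph*)}]
\item If $G$ is cyclic, then $\cE$ is free, so a strong solution exists.
\item If $|G_2|\leq2^{n-1}$, then a strong solution exists.
\end{enumerate}
In both cases, \textup{(P1)} and \textup{(P2)} have a common solution whenever \textup{(A1)--(A3)} hold.
\end{theorem}

\begin{proof}
Let $\fA$ be the group ring of $H$ over the maximal order of $\Q[G_2]$. It is a product of rings covered by Lemma~\ref{lem:pic}, so $D\otimes_{\Z[G]}\fA$ is free. Hence $\fA\cE=\fA x$ for some $x\in V$, and $\cM\cE=\cM x$.

If $G$ is cyclic, every $\chi\in\Xi$ is faithful on $G_2$. Then $e_S\fA=\Lambda$ and $\cE=\Lambda x$. This proves (a).

In general, $\fA_p=\Z_p[G]$ for odd $p$, so $x\in\cE_p\subset\cU_p$. Let $b$ be a generator of $\cE_2$, and write
\begin{equation}\label{eq:alpha}
x=\alpha b=b+(\alpha-1)b\qquad\text{with }\alpha\in\cM_2^\times .
\end{equation}
If $|G_2|\leq2^{n-1}$, Lemmas~\ref{lem:crit} and \ref{lem:nu}(d) give $(\alpha-1)b\in\cU_2$. So $x\in\cU_p$ for all $p$, and $x\in\cU$.
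\end{proof}

The next result contains \cite[Th.~7.1]{roblot}. Its existence statements need no hypothesis on $S$, on the class number or on the primes above $3$.

\begin{corollary}\label{cor:sextic}
The conjecture holds up to absolute values for every cyclic sextic extension.

Assume moreover \textup{(A1)--(A3)}, and let $F/k$ be the quadratic subextension. Then $\cE$ has exactly three generators $\bar\eta$ whose norm to $F$ is $\bar\varepsilon_{F,S}$. They are conjugate over $F$ and satisfy \textup{(P1)} and \textup{(P2)}. If $3\nmid|\Cl_K^-|$, no other solution of \textup{(P1)} and \textup{(P2)} has this norm.
\end{corollary}

\begin{proof}
The first assertion follows from the theorem and Corollary~\ref{cor:strong}. Under (A1)--(A3), we have $\Lambda\simeq\Z[H]$ and $\Lambda^\times=\pm H$. So $\cE$ has six generators. By \eqref{eq:norm}, three of them, forming an orbit under $H$, satisfy (1) for the quadratic character. This condition says that their norm is $\bar\varepsilon_{F,S}$.

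Let $a\bar\eta$ be another solution with this norm. Then $a=(1,a_1)\in\Q\times\Q(\zeta_3)$. By (P2), the number $a_1$ is a unit outside $2$ and $3$, and by (P1) it has norm $1$. Neither $2$ nor $3$ splits in $\Q(\zeta_3)$, so $a\in\cM^\times$. If $3\nmid|\Cl_K^-|$, both solutions generate $(U_K^-)_3$, so $a\in\Lambda_3^\times$. Since $\Lambda_p=\cM_p$ for $p\neq3$, we get $a\in\pm H$, and then $a\in H$.
\end{proof}

\section{Extensions of exponent four or six}

When the exponent of $G$ divides $4$ or $6$, formula \eqref{eq:norm} determines every $|R_\chi(\eta)|$. For these groups we improve Theorem~\ref{th:cyclic}(b) by choosing the generator $x$ with more care.

\begin{theorem}\label{th:weak}
Assume that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the exponent of $G$ divides $4$, and $|G|\leq2^{n+1+f/2}$;
\item the exponent of $G$ is $6$, and $|G|$ divides $3\cdot2^n$.
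\end{enumerate}
Then a strong solution exists, and the conjecture holds up to absolute values.
\end{theorem}

\begin{proof}
We keep the notation of the proof of Theorem~\ref{th:cyclic}. We may assume that $G$ is not cyclic, so that $4$ divides $|G|$. We are free to multiply $x$, and hence $\alpha$, by a unit of $\fA$. By \eqref{eq:alpha} and Lemma~\ref{lem:crit}, it is enough to arrange that
\[
\rho(\chi):=\ord\chi(\alpha-1)+\nu(\chi)\geq\ord|G|\qquad\text{for all }\chi\in\Xi .
\]

(a) The ring $\fA$ is a product of copies of $\Z$ and $\Z[i]$. We have
\[
\Z_2^\times=\{\pm1\}\times(1+4\Z_2),\qquad \Z_2[i]^\times=\langle i\rangle\times\big(1+(1+i)^3\Z_2[i]\big).
\]
So we can arrange that $\ord\chi(\alpha-1)$ is at least $2$ for quadratic $\chi$, and at least $3/2$ for quartic $\chi$.

For quartic $\chi$, Lemma~\ref{lem:nu}(b) gives $\rho(\chi)\geq n+1+f/2$. For quadratic $\chi$, parts (b) and (c) of that lemma give $\rho(\chi)\geq n+\max(f,1)$. Both bounds are at least $n+1+\lfloor f/2\rfloor$, which is at least $\ord|G|$.

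(b) The ring $\fA$ is a product of copies of $\Z[H]$, with $|H|=3$. Each factor carries at most one quadratic character and one conjugate pair of sextic characters of $\Xi$. In each factor, we first choose a sign so that $\chi(\alpha)\equiv1\pmod4$ for the quadratic character. We then multiply by an element of $H$ so that $\chi(\alpha)\equiv1\pmod2$ for the sextic ones. This is possible because the cube roots of unity represent $\mathbb F_4^\times$, and it does not affect the quadratic character. Lemma~\ref{lem:nu}(a) and (c) now give $\rho(\chi)\geq n\geq\ord|G|$ for all $\chi\in\Xi$.
\end{proof}

Let $K_0$ be the largest subextension of $K/k$ in which all the infinite places split. Then $[K:K_0]$ divides $2^{n-1}$. So the theorem applies, whatever $k$ and $S$ are, if $G$ has exponent $4$ and $[K_0:k]$ divides $4$, or if $G$ has exponent $6$ and $[K_0:k]$ divides $6$.

\section{When the Stark unit is a square}

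\noindent\textbf{In this section we assume (A1), (A2), and that the Stark unit $\varepsilon=\varepsilon_{K,S}$ exists.}

\smallskip

We normalize $\varepsilon$ to be positive at $w$. Stark units that are squares were studied over cubic fields by Dummit and Hayes \cite{dh}. The question at the end of \cite[\S2]{roblot} asks for a bound $D(m)$ such that $\varepsilon$ is a square whenever $d\geq D(m)$.

Let $L\supset K$ be abelian over $k$ and split at $v$. Let $\Sigma\supset S$ contain the primes ramified in $L$, and suppose that $\varepsilon_{L,\Sigma}$ exists. Choosing the places above $v$ compatibly, we get from (1) and (3) the usual relation
\begin{equation}\label{eq:dist}
N_{L/K}\,\bar\varepsilon_{L,\Sigma}=\prod_{\fq\in\Sigma\setminus S}(1-\Fr_\fq^{-1})\cdot\bar\varepsilon_{K,S}.
\end{equation}
Also, by (3), every complex conjugation at a place other than $v$ inverts a Stark unit.

\begin{theorem}\label{th:square}
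Suppose that $d\geq4$, or that $d=3$ and $S$ contains a finite prime. If $G_2$ is cyclic or $|G_2|\leq2^{d-1}$, then $\varepsilon$ is a square in $K$. In particular, Roblot's question has a positive answer, with
\[
D(m)=\max(4,\,2+\ord m).
\]
\end{theorem}

\begin{proof}
By (2), the extension $K(\sqrt\varepsilon)/k$ is Galois, so $G$ fixes $\bar\varepsilon$ modulo $2\bar U_K$. As $|H|$ is odd, $\bar\varepsilon$ is congruent modulo $2\bar U_K$ to its norm to $K^H$. This norm satisfies (1) and (3) for $K^H/k$, and these are the only properties used below. So we may assume that $G$ is a $2$-group.

Apply Theorem~\ref{th:lattice}(ii) to $x=\bar\varepsilon$. By (1), each ideal $\mathfrak a$ has norm $1$. There is only one prime above $2$ in $\Q(\chi)$, so $\mathfrak a$ is prime to $2$. Hence $\bar\varepsilon=\alpha b$, where $b$ generates $\cE_2$ and $\alpha\in\cM_2^\times$. By Lemma~\ref{lem:div}, we have $\cE_2\subset2\cU_2$.

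If $G$ is cyclic, then $\Lambda=\cM$, so $\bar\varepsilon\in\cE_2$. Otherwise, Lemma~\ref{lem:nu}(d) gives
\[
\ord\chi\big(\tfrac12(\alpha-1)\big)+\nu(\chi)\geq d-1\geq\ord|G|\qquad\text{for all }\chi\in\Xi ,
\]
so $(\alpha-1)b\in2\cU_2$ by Lemma~\ref{lem:crit}. In both cases $\bar\varepsilon\in2\cU_2$. Therefore $\bar\varepsilon\in2\bar U_K$, and $\varepsilon$ is a square because it is positive.
\end{proof}

The dependence on $m$ disappears if the conjecture is known for some larger fields.

\begin{theorem}\label{th:power}
Let $d\geq4$. Assume the conjecture for the abelian extensions of $k$ that are split at $v$.\footnote{It is used only for the two fields $K'$ and $L$ constructed in the proof.} Then $\varepsilon$ is a $2^{d-3}$-th power in $K$.
\end{theorem}

\begin{proof}
We gain a power of $2$ by passing to a field in which the complex conjugations are independent. This introduces Euler factors, which we remove with the help of a cyclic extension of large degree.

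Let $v_2,\dots,v_d$ be the infinite places other than $v$. For $2\leq i\leq d$, choose $a_i\in\cO_k$ that is negative at $v_i$ only, and congruent to $1$ modulo $8$ and modulo the finite primes of $S$. Put $M:=k(\sqrt{a_2},\dots,\sqrt{a_d})$, and let $Q$ be the set of finite primes ramified in $M$. These primes are odd and lie outside $S$. Put $c:=|G|(|Q|+1)(d-1)$, and fix a power $N$ of $2$ with $N\geq2^{d-1}c$.

\begin{claim}
There are distinct odd primes $\fl_1,\fl_2\notin S\cup Q$, both with Frobenius $\tau$ in $K$, and a totally real cyclic extension $E/k$ of degree $N$ with the following properties. It is totally ramified at $\fl_1$ and $\fl_2$, it is unramified elsewhere, and every prime of $Q$ is inert in it.
\end{claim}

We use a governing field, in the manner of Gras and Munnier \cite{gm}. Choose a finite set $S_0$ of places, containing the infinite ones and disjoint from $Q$, such that the ring of $S_0$-integers of $k$ is principal. Let $B$ be its unit group, and let $\varpi_\fq$ generate $\fq\in Q$ in this ring. Put
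\[
\Omega:=K\big(\mu_N,\ B^{1/N},\ \varpi_\fq^{1/N}\ (\fq\in Q)\big).
\]
Let $\sigma_1\in\Gal(\Omega/k)$ be the product of a complex conjugation at $v$ and one at $v_2$. It fixes $\mu_N$ and induces $\tau$ on $K$. For $\fq\in Q$, let $\iota_\fq$ generate an inertia group at $\fq$, which is cyclic since $\fq$ is odd. It multiplies $\varpi_\fq^{1/N}$ by a primitive $N$-th root of unity, and it fixes $K$ and all the other generators of $\Omega$. Put $\sigma_2:=\sigma_1\prod_\fq\iota_\fq$.

By Chebotarev's theorem, there are primes $\mathfrak L_1,\mathfrak L_2$ of $\Omega$ with Frobenius $\sigma_1,\sigma_2$, lying above distinct odd primes $\fl_1,\fl_2\notin S\cup S_0\cup Q$. The congruence
\[
\theta_i(y)\equiv y^{(N\fl_i-1)/N}\pmod{\mathfrak L_i}
\]
defines a surjective character $\theta_i:\cO_{\fl_i}^\times\to\mu_N$. If $y\in B$ or $y=\varpi_\fq$, then $\theta_i(y)=\sigma_i(y^{1/N})/y^{1/N}$. So $\theta_2/\theta_1$ is trivial on $B$, and its value at each $\varpi_\fq$ has order $N$.

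The id\`ele class group of $k$ is $\big(\prod_{u\in S_0}k_u^\times\times\prod_{u\notin S_0}\cO_u^\times\big)/B$. Thus $(y_u)\mapsto\theta_2(y_{\fl_2})/\theta_1(y_{\fl_1})$ is an id\`ele class character of order $N$. Its value on a uniformizer at $\fq\in Q$ is $\theta_1(\varpi_\fq)/\theta_2(\varpi_\fq)$. The corresponding class field $E$ has the required properties, and the claim is proved.

\smallskip

Put $K':=KE$ and $L:=K'M$. Since $\fl_1$ is totally ramified in $E$ and unramified in $K$, we have $\Gal(K'/k)=G\times\Gamma$, where $\Gamma=\langle\gamma\rangle$ has order $N$. Let $\varepsilon'$ be the Stark unit of $K'$ for $S':=S\cup\{\fl_1,\fl_2\}$, and $\varepsilon_L$ that of $L$ for $S'\cup Q$.

Apply Lemma~\ref{lem:tate} to $L$. It gives an odd prime $\ft\notin S'\cup Q$, which we may take inert in $E$, and a unit $x\equiv1\pmod{\ft\cO_L}$ with $2\bar x=\delta_\ft\bar\varepsilon_L$. Put
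\[
\beta:=\delta_\ft\prod_{\fq\in Q}(1-\Fr_\fq^{-1})\in\Z[G\times\Gamma].
\]

\begin{claim}
We have $\beta\bar\varepsilon'\in2^{d-1}\bar U_{K'}$.
\end{claim}

Let $c_2,\dots,c_d\in\Gal(L/k)$ be the complex conjugations at $v_2,\dots,v_d$. They are independent, as one sees on $M$, and they all agree on $K'$. So the products $c_ic_j$ generate a subgroup $\Delta$ of $\Gal(L/K')$ of order $2^{d-2}$.

Each $c_i$ inverts $\varepsilon_L$, so $\Delta$ fixes $x$ up to sign. As $-1\not\equiv1\pmod\ft$, it fixes $x$. Hence $N_{L/K'}x=(N_{L^\Delta/K'}x)^{2^{d-2}}$. By \eqref{eq:dist} we have $\beta\bar\varepsilon'=2N_{L/K'}\bar x$, and the claim follows.

\begin{claim}
The norm element $N_\Gamma$ of $\Gamma$ lies in the ideal $(\beta,2^{d-1})$ of $\Z[G\times\Gamma]$.
\end{claim}

Modulo $2$ and up to a unit, each of the $|Q|+1$ factors of $\beta$ has the form $1-g\gamma'$, with $g\in G$ and $\gamma'$ a generator of $\Gamma$. Such a factor divides $1-\gamma'^{\,|G|}$. The latter generates the same ideal as $1-\gamma^{|G_2|}$, which is congruent to $(\gamma-1)^{|G_2|}$ modulo $2$. Thus $(\gamma-1)^{|G|(|Q|+1)}\in(\beta,2)$, and so $(\gamma-1)^c\in(\beta,2^{d-1})$. Now
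\[
N_\Gamma=\sum_{i=1}^{N}\binom Ni(\gamma-1)^{i-1}.
\]
The terms with $i>c$ are multiples of $(\gamma-1)^c$. For $i\leq c$, the integer $\binom Ni=\frac Ni\binom{N-1}{i-1}$ is divisible by $2^{d-1}$, because $N\geq2^{d-1}c$. This proves the claim.

\smallskip

By the last two claims, $N_\Gamma\bar\varepsilon'\in2^{d-1}\bar U_{K'}$. On the other hand, \eqref{eq:dist} gives
\[
N_\Gamma\bar\varepsilon'=(1-\tau)^2\bar\varepsilon=4\bar\varepsilon .
\]
Hence $\bar\varepsilon=2^{d-3}\bar y$ for a unit $y$ of $K'$. The class $\bar y$ is fixed by $\Gamma$, so $y^2\in K$. The extension $K(y)/K$ is then unramified above the odd prime $\fl_1$, whereas $K'/K$ is totally ramified there. Therefore $y\in K$. Since $\varepsilon$ is positive, $\varepsilon=y^{2^{d-3}}$.
\end{proof}

Under the hypothesis of Theorem~\ref{th:power}, one can thus take $D(m)=4$ for all $m$. No smaller constant works for all $m$: Roblot gives in \cite[\S5]{roblot} a quadratic extension of a totally real cubic field whose Stark unit is not a square.

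\begin{thebibliography}{99}

\bibitem{bass} H.~Bass, \emph{Algebraic $K$-theory}, Benjamin, 1968.

\bibitem{burns} D.~Burns, \emph{Congruences between derivatives of abelian $L$-functions at $s=0$}, Invent. Math. \textbf{169} (2007), 451--499.

\bibitem{bf} D.~Burns and M.~Flach, \emph{On Galois structure invariants associated to Tate motives}, Amer. J. Math. \textbf{120} (1998), 1343--1397.

\bibitem{bks} D.~Burns, M.~Kurihara and T.~Sano, \emph{On zeta elements for $\mathbb G_m$}, Doc. Math. \textbf{21} (2016), 555--626.

\bibitem{bs} D.~Burns and T.~Sano, \emph{On the theory of higher rank Euler, Kolyvagin and Stark systems}, Int. Math. Res. Not. (2021).

\bibitem{dh} D.~S.~Dummit and D.~R.~Hayes, \emph{Checking the $\mathfrak p$-adic Stark conjecture when $\mathfrak p$ is Archimedean}, in: Algorithmic Number Theory, Lecture Notes in Comput. Sci. 1122, Springer, 1996.

\bibitem{dst} D.~S.~Dummit, J.~W.~Sands and B.~Tangedal, \emph{Stark's conjecture in multi-quadratic extensions, revisited}, J. Th\'eor. Nombres Bordeaux \textbf{15} (2003), 83--97.

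\bibitem{gm} G.~Gras and A.~Munnier, \emph{Extensions cycliques $T$-totalement ramifi\'ees}, Publ. Math. Besan\c con, 1998.

\bibitem{rw} D.~Radchenko and C.~Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms I}, arXiv:2609.21892.

\bibitem{roblot} X.-F.~Roblot, \emph{Index formulae for Stark units and their solutions}, Pacific J. Math. \textbf{266} (2013), 391--422. Numbering as in arXiv:1112.2820v1.

\bibitem{sands} J.~W.~Sands, \emph{Galois groups of exponent two and the Brumer--Stark conjecture}, J. Reine Angew. Math. \textbf{349} (1984), 129--135.

\bibitem{stark} H.~M.~Stark, \emph{$L$-functions at $s=1$. IV. First derivatives at $s=0$}, Adv. Math. \textbf{35} (1980), 197--235.

\bibitem{tate} J.~Tate, \emph{Les conjectures de Stark sur les fonctions $L$ d'Artin en $s=0$}, Progr. Math. 47, Birkh\"auser, 1984.

\bibitem{wash} L.~C.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

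\bibitem{zhang} R.~Zhang, \emph{Stark units and cyclotomic Iwasawa theory over complex cubic fields}, arXiv:2611.33349.

\end{thebibliography}

\end{document}
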